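\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\OBJ}{\mathit{OBJ}}

\title{Optimal Trade-offs in Ad Auctions from One First-Order Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bachrach, Ceppi, Kash, Key and Kurokawa that a rank score auction maximizes any non-negative combination of revenue, welfare and clicks. The original proof rests on Myerson's revenue identity, which is normally obtained by first determining the payment of every type. We bypass that step. Rescaling all of a bidder's quantiles by a common factor gives a single incentive inequality. It is tight when the factor is one, and its first-order condition there is the revenue identity.

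We then treat the constrained version of the problem by separating two convex sets in three dimensions.
\end{abstract}

\noindent\textbf{Keywords:} Sponsored search; optimal auctions; virtual values; quantiles; trade-offs

\section{Introduction}

A search engine that sells advertising has three parties to satisfy: it wants revenue, its advertisers want valuable traffic, and its users want ads worth clicking. Bachrach et al.~\cite{bachrach} determined how to balance them. Their main theorem (Theorem~3.1 of~\cite{bachrach}) says that a weighted sum of revenue, welfare and click yield is maximized by ranking ads with a score built from the same weights. Their results on constrained auctions start from this theorem.

Welfare and click yield are linear in the allocation by definition. The difficulty lies in showing that revenue is too, and for this they cite Myerson~\cite{myerson}. A complete proof along these lines has three steps before the optimization can begin. One shows that, in an arbitrary truthful auction, a bidder's utility has the allocation as its derivative almost everywhere. One shows that the utility is the integral of this derivative, which gives the payment of each type. Finally, one averages this payment formula and rearranges the resulting double integral.

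These steps determine a whole function, whereas the theorem needs one number per bidder: the expected payment. Our goal is to compute that number directly.

\subsection{Our Contribution}

We begin by replacing the three steps with one inequality, \eqref{eq:key} below. It says that a bidder at quantile $\rho q$ does not gain, on average over $q$, by reporting quantile $q$. The two sides agree at $\rho=1$, so their derivatives agree there, and that equation is the revenue identity. The reports do not move with $\rho$, so the unknown allocation and payment rules enter only as fixed coefficients. We do not show that an arbitrary truthful auction is monotone, differentiate its utility function, or derive its payment formula. We obtain the full theorem, with asymmetric bidders, weakly regular distributions, arbitrary tie-breaking, and optimality among all randomized Bayesian truthful auctions. No result from auction theory is assumed.

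Next, we turn to constrained optimization (Theorems~4.1 and~4.3 of~\cite{bachrach}). Here we claim no new technique. We point out that a textbook separation argument reduces threshold constraints to a linear objective without a value function, a duality theory in $L^1$, or a constraint qualification.

\subsection{Related Work}

The revenue identity and the idea of maximizing virtual values pointwise are due to Myerson~\cite{myerson}. Likhodedov and Sandholm~\cite{likhodedov} used them to combine revenue with welfare, and Sundararajan and Talgam-Cohen~\cite{sundararajan} did so for position auctions. The prices we use are those of the laddered auction of Aggarwal et al.~\cite{aggarwal}.

Bulow and Roberts~\cite{bulow} identified the virtual value with marginal revenue, which is our equation~\eqref{eq:mr}. The closest proofs to ours also work with quantiles. Hartline~\cite{hartline} uses the payment formula to replace an auction by a mixture of posted prices. Bergemann et al.~\cite{bhm} apply the envelope theorem at each quantile and integrate by parts. These are the shortest proofs we know for continuous types, and both need the payment formula first. Apt and Heering~\cite{apt} discuss the care that a rigorous proof of that formula requires. For finite type spaces, linear programming duality offers another route~\cite{cai,giannakopoulos,yoon}.

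That two touching functions have equal derivatives is also the idea behind the envelope theorem~\cite{milgrom}. We use it once, after averaging over types, so there is nothing to integrate back. Bergemann et al.~\cite{bbm} used a different one-parameter family of deviations to bound revenue in first-price auctions. Rescaling quantiles amounts to conditioning on high values, which is known to preserve virtual values~\cite{johnsen}. To our knowledge, deriving the revenue identity from this rescaling is new.

\section{Preliminaries}

We use the model of~\cite{bachrach}, with $n$ bidders and the following notation.
\begin{itemize}
\item $t_i\in[c_i,d_i]$: bidder $i$'s value for a click. Values are independent, with distribution functions $F_i$ and positive densities $f_i$. We write $T=\prod_i[c_i,d_i]$ and $f=\prod_i f_i$.
\item $\phi_i(z)=z-(1-F_i(z))/f_i(z)$: the virtual value. It is assumed real-valued and non-decreasing on $[c_i,d_i]$, and is therefore bounded.
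\item $w_i>0$: the ad effect. In a slot with effect $s$, ad $i$ is clicked with probability $w_is$.
\item $S\subset\bR_{\ge0}^n$: the finite set of \emph{layouts}. A layout lists the slot effect each bidder receives, with $0$ for an ad that is not shown.
\item $x:T\to\mathrm{conv}(S)$: an allocation rule, measurable and possibly randomized.
\item $w_ip_i(b)$: the expected payment of bidder $i$ at bids $b$, assumed integrable.
\item $X_i(z)$ and $P_i(z)$: the expectations of $x_i(z,t_{-i})$ and $p_i(z,t_{-i})$ over the other values. We put $U_i(z)=zX_i(z)-P_i(z)$.
\end{itemize}
An auction $(x,p)$ is \emph{truthful} if, for all $i$ and all $t_i,z\in[c_i,d_i]$,
\[
U_i(t_i)\ge t_iX_i(z)-P_i(z)\qquad\text{and}\qquad U_i(t_i)\ge0 .
\]
In that case $U_i$ is a maximum of lines with bounded slopes, so it is continuous. For the objective we fix $\alpha,\beta,\gamma\ge0$ and define:
\begin{itemize}
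\item revenue $=\E\sum_iw_ip_i(t)$, welfare $=\E\sum_iw_it_ix_i(t)$, and click yield $=\E\sum_iw_ix_i(t)$.
\item $\OBJ=\alpha\,\text{revenue}+\beta\,\text{welfare}+\gamma\,\text{click yield}$.
\item $\psi_i(z)=\alpha\phi_i(z)+\beta z+\gamma$, a non-decreasing function.
\end{itemize}

Finally, we introduce quantiles for one bidder, dropping the index. Let $v(q)=F^{-1}(1-q)$ for $q\in[0,1]$, so that $v(q)$ has distribution $F$ when $q$ is uniform. Put $v(q)=c$ for $q>1$, and let $R(q)=qv(q)$. The absolutely continuous function $z(1-F(z))$ vanishes at $d$ and has derivative $-\phi(z)f(z)$ almost everywhere. Hence
\begin{equation}\label{eq:mr}
R(q)=\int_{v(q)}^{d}\phi(z)f(z)\,dz=\int_0^q\phi(v(s))\,ds\qquad(0\le q\le1).
\end{equation}
Thus $R$ is Lipschitz on $[0,\infty)$, and $R'(q)=\phi(v(q))$ for almost every $q\in(0,1)$.

\section{Unconstrained Optimization}

We state the theorem with the normalization of payments made explicit.

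\begin{theorem}[Bachrach et al.~\cite{bachrach}]\label{thm:main}
A truthful auction maximizes $\OBJ$ among truthful auctions if and only if $\alpha U_i(c_i)=0$ for every $i$ and its allocation rule maximizes
\[
G(x)=\int_T\sum_{i=1}^n w_i\psi_i(t_i)x_i(t)f(t)\,dt
\]
among all allocation rules. Such an auction exists. It can be chosen to be deterministic, to be truthful in dominant strategies, and to maximize $\sum_iw_i\psi_i(t_i)x_i(t)$ at every $t$.
\end{theorem}

The new step is the proof of the following lemma.

\begin{lemma}[Myerson's revenue identity]\label{lem:revenue}
For each bidder in a truthful auction,
\[
U(c)=\E\bigl[\phi(t)X(t)-P(t)\bigr].
\]
\end{lemma}

\begin{proof}
For $\rho>0$ and $q\in(0,1)$, a bidder with value $v(\rho q)$ does not gain by bidding $v(q)$:
\[
U(v(\rho q))\ \ge\ v(\rho q)X(v(q))-P(v(q)).
\]
Multiply by $\rho$ and integrate over $q$ to get
\begin{equation}\label{eq:key}
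\int_0^\rho U(v(s))\,ds\ \ge\ \int_0^1\left[\frac{R(\rho q)}{q}\,X(v(q))-\rho\,P(v(q))\right]dq,
\end{equation}
with equality at $\rho=1$. At that point the left side has derivative $U(v(1))=U(c)$, because its integrand is continuous. On the right, $R(\rho q)/q$ is Lipschitz in $\rho$ uniformly in $q$, so by bounded convergence\footnote{Boundedness of $\phi$ is only a convenience here. The difference quotient of $R(\rho q)/q$ is the average of $R'(sq)$ over $s$ between $1$ and $\rho$. This tends to $R'$ in $L^1(0,1)$, since dilation is continuous in $L^1$. So the lemma holds for every density positive on $(c,d)$, regular or not.} the derivative is
\[
\int_0^1\bigl[R'(q)X(v(q))-P(v(q))\bigr]\,dq=\E\bigl[\phi(t)X(t)-P(t)\bigr].
\]
The difference of the two sides has a minimum at $\rho=1$, so these derivatives are equal.
\end{proof}

The rest is the usual pointwise optimization, which we give in full.

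\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x^*(b)$ be the first layout $y$, in a fixed ordering of $S$, that maximizes $\sum_iw_i\psi_i(b_i)y_i$. It also maximizes this sum over $\mathrm{conv}(S)$, so $x^*$ maximizes $G$. By Lemma~\ref{lem:revenue} and independence, every truthful auction $(x,p)$ satisfies
\begin{equation}\label{eq:chain}
\OBJ=G(x)-\alpha\sum_iw_iU_i(c_i)\ \le\ G(x)\ \le\ G(x^*).
\end{equation}
The conditions in the theorem say exactly that both inequalities are tight. It therefore suffices to find payments that make $x^*$ truthful in dominant strategies with $U_i(c_i)=0$.

Fix the bids $b_{-i}$, and let bids $z<z'$ of bidder $i$ produce layouts $y$ and $y'$. If $\psi_i(z)=\psi_i(z')$, then $y=y'$. Otherwise $\psi_i(z)<\psi_i(z')$, and adding the optimality inequalities for $y$ and $y'$ gives $w_i(\psi_i(z')-\psi_i(z))(y_i'-y_i)\ge0$. In both cases $y_i'\ge y_i$.

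Let $0=a_0<a_1<\dots<a_m$ list the slot effects. We have just shown that the bids earning $i$ an effect of at least $a_k$, if there are any, form an interval $I_k$ running from some threshold $\tau_k$ up to $d_i$. Charge the bid $z$ according to
\[
p_i(z,b_{-i})=\sum_{k\ge1:\ z\in I_k}(a_k-a_{k-1})\,\tau_k .
\]
With value $t_i$, this bid yields utility $w_i\sum_{k\ge1:\,z\in I_k}(a_k-a_{k-1})(t_i-\tau_k)$. The bid $z=t_i$ collects every positive term and no negative one, so it is optimal and gives non-negative utility. When $t_i=c_i$ there are no positive terms, so $U_i(c_i)=0$.
\end{proof}

In a position auction, $x^*$ discards ads with negative score $w_i\psi_i(b_i)$ and fills the slots in order of score. This is the rank score auction with a per-click reserve from~\cite{bachrach}. Since $S$ was an arbitrary finite set, the proof also covers their truthful auction with templates.

\subsection{Implications for Bidders Who Cannot Overbid}

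One may wonder whether the payment formula is hidden somewhere in the argument. In fact the upper bound survives in a setting where that formula is false. Suppose we require $U\ge0$ but deter only bids \emph{below} the true value. For example, a lone bidder with value uniform on $[0,1]$ may be given a free slot whenever the bid is at least $1/2$. Here $U$ jumps at $1/2$, so it is not the integral of anything.

For $\rho<1$ the deviation behind~\eqref{eq:key} is an underbid, so~\eqref{eq:key} still holds. Write $g(\rho)$ for its right side. Since $U\ge0$, the left side is at most $\int_0^1U(v(s))\,ds=g(1)$. Hence $g'(1)\ge0$, that is, $\E[P]\le\E[\phi X]$. So $\OBJ\le G(x^*)$, and the same auction is optimal in this larger class. For earlier results on such one-sided constraints, see Moore~\cite{moore}, Kr\"ahmer and Strausz~\cite{krahmer}, and Yoon~\cite{yoon}.

\section{Constrained Optimization}\label{sec:constrained}

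A designer may prefer to guarantee each party a minimum rather than choose weights. For a truthful auction $M$, write $y(M)\in\bR^3$ for its revenue, welfare and click yield. As in $\OBJ$, we take weight vectors $\eta_k=(\alpha_k,\beta_k,\gamma_k)$ to be non-negative, with $\eta_0\ne0$. The following is Theorem~4.3 of~\cite{bachrach}.

\begin{theorem}\label{thm:constrained}
Let $M^*$ maximize $\eta_0\cdot y(M)$ among truthful auctions with $\eta_k\cdot y(M)\ge\theta_k$ for $k=1,\dots,r$. Then for some non-zero $\eta^*\ge0$, it maximizes $\eta^*\cdot y(M)$ among all truthful auctions.
\end{theorem}

We use the separation theorem~\cite[Section~2.5.1]{boyd}: if $C$ and $C'$ are disjoint non-empty convex sets in a Euclidean space, then some $\eta\ne0$ satisfies $\eta\cdot y\le\eta\cdot y'$ for all $y\in C$ and $y'\in C'$.

\begin{proof}
The set $K$ of all triples $y(M)$ is convex, since a lottery over two truthful auctions is truthful. Let $y^*=y(M^*)$. No point of $K$ exceeds $y^*$ in all three coordinates, as it would satisfy the constraints and improve the objective. Separating $K$ from $y^*+(0,\infty)^3$ gives $\eta^*\ne0$ with
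\[
\eta^*\cdot y\le\eta^*\cdot(y^*+e)\qquad\text{for all }y\in K,\ e\in(0,\infty)^3.
\]
Taking $y=y^*$ shows that $\eta^*\ge0$. Letting $e\to0$ shows that $M^*$ is optimal.
\end{proof}

This is the scalarization argument of multi-criterion optimization~\cite[Section~4.7.4]{boyd}, and the convexity it uses was noted for revenue and welfare by Diakonikolas et al.~\cite{diakonikolas}. It includes the case where no auction meets the constraints strictly, which~\cite{bachrach} treats informally. Theorem~\ref{thm:main}, applied with the weights $\eta^*$, now describes $M^*$.

For equality constraints or coefficients of both signs, Bachrach et al.\ rely on strong duality (their Theorem~4.1). Let $\mathcal X$ be a convex set of allocation rules, $A$ a linear map into $\bR^r$, and $Z$ either $\{0\}$ or the non-positive orthant. Let $\Gamma(\theta)$ be the supremum of $G(x)$ over $x\in\mathcal X$ and $z\in Z$ with $A(x)+z=\theta$.

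\begin{theorem}\label{thm:duality}
If $\theta$ lies in the relative interior of $A(\mathcal X)+Z$, then
\[
\Gamma(\theta)=\min_{\lambda\in\bR^r}\ \sup_{x\in\mathcal X,\,z\in Z}\ \bigl[G(x)+\lambda\cdot(A(x)+z-\theta)\bigr].
\]
\end{theorem}

Nothing above depends on this result. For completeness, Appendix~\ref{app} gives its standard proof by one separation.

\section{Discussion}

We proved the optimality of the rank score auction without characterizing the auctions it competes against. Their incentive constraints entered only through~\eqref{eq:key}, and only near $\rho=1$. Monotonicity and explicit prices were needed for just one auction, in which each bidder faces finitely many thresholds.

The method has limits. It gives expected payments and does not by itself give the payment of each type. Like the original theorem, ours assumes regularity and concerns truthful auctions, so it says nothing new about equilibria under generalized second price payments. It would be interesting to know whether a similarly small family of deviations can certify optimal auctions when types have several dimensions.

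\appendix

\section{Proof of Theorem~\ref{thm:duality}}\label{app}

\begin{proof}
For every $\lambda$, restricting the supremum to feasible pairs $(x,z)$ shows that it is at least $\Gamma(\theta)$. This number is finite because $G$ is bounded and $\theta$ is feasible.

Let $V$ be the span of $A(\mathcal X)+Z-\theta$. By hypothesis, that set is a neighbourhood of $0$ in $V$. In $V\times\bR$, the convex set of points $(A(x)+z-\theta,\,G(x))$ misses the ray $\{0\}\times(\Gamma(\theta),\infty)$. Separation gives a non-zero $(\lambda,\mu)\in V\times\bR$ with
\[
\lambda\cdot(A(x)+z-\theta)+\mu G(x)\le\mu h\qquad\text{for all }x\in\mathcal X,\ z\in Z,\ h>\Gamma(\theta).
\]
Letting $h\to\infty$ shows that $\mu\ge0$. If $\mu=0$, then $\lambda\cdot u\le0$ for all $u$ near $0$ in $V$, so $\lambda=0$, a contradiction. Dividing by $\mu$ and letting $h\downarrow\Gamma(\theta)$ shows that the supremum at $\lambda/\mu$ is at most $\Gamma(\theta)$.
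\end{proof}

\end{document}
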